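\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\Ee}{\mathbb{E}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\Mm}{\mathbb{M}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ex}{\mathsf{E}\,}
\newcommand{\Pb}{\mathsf{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\diam}{{\rm diam}}

\title{From $r$-dual sets to the $t$-diameter
\footnote{2020 Mathematics Subject Classification: 52A40, 52A55, 52C10.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

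\begin{abstract}
The $t$-diameter of a set is the supremum of the smallest distance among $t$ of its points. Bollob\'as's theorem that spherical caps minimize the $t$-diameter among sets of given volume was withdrawn, because it fails in low dimensions. We prove that for each $t$ it holds in all sufficiently large dimensions, for every volume. As applications we determine, in large dimensions, the maximal volume in the Euclidean clique-isodiametric problem and the exact answer to Bukh's question: a spherical set with no solution of $\x+\y+\mathbf z=\mathbf 0$ covers at most half of the sphere, and only hemispheres attain this.
\end{abstract}

\section{Introduction}

Let $\Mm^d$ be the Euclidean space $\Ee^d$ or the unit sphere $\Ss^d\subset\Ee^{d+1}$, with its geodesic distance and its volume $V$. We write $\omega_d$ for the volume of the unit ball of $\Ee^d$ and $\sigma$ for the normalized measure on a sphere of any dimension. All sets are measurable, and $C(\e,h):=\{\x\in\Ss^d\ |\ \x\cdot\e\ge h\}$ denotes a cap with center $\e$.

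\begin{definition}
For $t\ge2$ the $t$-diameter of $A\subseteq\Mm^d$ is
$\diam_tA:=\sup_{\x_1,\dots,\x_t\in A}\min_{i<j}\dist(\x_i,\x_j)$.
\end{definition}

By the isodiametric inequality, balls minimize $\diam_2$ among sets of given volume. Bollob\'as \cite{Bo} stated the same for every $t$ in $\Ss^d$, and this was used in Ramsey--Tur\'an theory \cite{EHSSS}. He later withdrew the statement: two small distant caps in $\Ss^2$ have smaller $3$-diameter than one cap of the same total area. Balogh and Lenz \cite[Section 3]{BL} report this and remark that such examples seem to require small measure. This left open when the inequality is true.

Both ends of the range of volumes have been studied separately. Very small volumes lead to $\Ee^d$ and to the clique-isodiametric problem of Dole\v{z}al, Hladk\'y, Kol\'a\v{r}, Mitsis, Pelekis and Vlas\'ak \cite{DHK}. It asks for the largest volume $\mathfrak V_{d,t}$ of a set $A\subset\Ee^d$ with $\diam_tA\le2$, and they proved that $\mathfrak V_{2,3}=2\pi$. At the other end, Bukh asked whether $\sigma(A)\le\frac12$ whenever $A\subseteq\Ss^d$, $d\geq 2$, contains no three points with sum zero. The bound $\frac12+O(\frac1d)$ was recently obtained by D\'ucz \cite{Du}, by Ge and Xu \cite{GX}, and by Ghosal and Tsarev \cite{GT}. We prove an exact result for the whole range.

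\begin{definition}
For $t\ge2$ and $0\le h<1$ let $c_t(h):=\frac{th^2-1}{t-1}$. A set $A\subseteq\Ss^d$ is $(t,h)$-free if there are no $\x_1,\dots,\x_t\in A$ with $\x_i\cdot\x_j\le c_t(h)$ for all $i<j$.
\end{definition}

Such points would satisfy $|\sum\x_i|\le th$, so the interior of $C(\e,h)$ is $(t,h)$-free. On the other hand, for $d\ge t-1$ the boundary of $C(\e,h)$ contains $t$ points with all inner products equal to $c_t(h)$.

\begin{theorem}\label{main}
For every $t\ge3$ there is $d_0(t)$ with the following property. If $d\ge d_0(t)$, $0\le h<1$, and $A\subseteq\Ss^d$ is $(t,h)$-free, then $\sigma(A)\le\sigma(C(\e,h))$. Equality holds only if $A$ is a cap up to a null set.
\end{theorem}

\begin{theorem}\label{appl}
Let $t\ge3$ and $d\ge\max\{d_0(t),t\}$.
\begin{itemize}
\item[(i)] If $A\subseteq\Mm^d$ and $B\subseteq\Mm^d$ is a ball with $V(A)=V(B)>0$, then $\diam_tA\ge\diam_tB$.
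\item[(ii)] $\mathfrak V_{d,t}=\omega_d\left(2-\frac2t\right)^{d/2}$.
\item[(iii)] If $A\subseteq\Ss^d$ does not contain the $t$ vertices of a regular simplex centered at the origin, then $\sigma(A)\le\frac12$, with equality only if $A$ is a hemisphere up to a null set. For $t=3$ this is Bukh's bound.
\end{itemize}
\end{theorem}

A restriction on $d$ is necessary: two distant unit balls show that (ii) fails for $t=3$ and $d\le4$. Our proof gives no explicit value of $d_0(t)$, and it leaves Bukh's question open in the finitely many remaining dimensions.

One step of the proof resembles Bezdek's method \cite{Be} for uniform contractions. Extending an argument of Gao, Hug and Schneider \cite{GHS}, he shows by two-point symmetrization that balls maximize the volume of the $r$-dual set. He then exploits a condition on pairwise distances by thickening the set. We use classical inequalities of this type twice. For large caps we thicken $A$ inside great subspheres, chosen so that all $\binom t2$ distances stay under control, and apply the $r$-dual inequality there. For small caps an averaged form of the same inequality controls the parts of $A$ far from the cap. Together with heat flow and transport arguments, this shows that an extremal set is close to a cap. A perturbation argument then shows that it is a cap.

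\section{Proof of Theorem~\ref{main}}

The letter $K$ denotes a constant that may change from line to line. It depends only on $t$ and on parameters declared to be fixed, and the same holds for the constants in $O(\cdot)$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the inner product of $L^2(\sigma)$. Finally, $Z$ is a standard normal variable and $\Phi$ is its distribution function.

\subsection{Tools}

For $X\subseteq\Ss^n$ and $0<r<\pi$, the $r$-dual set $X^r$ consists of the points within distance $r$ of every point of $X$. If $X$ is compact and $B$ is a cap with $\sigma(B)=\sigma(X)>0$, then
\begin{equation}\label{dual}
\sigma(X^r)\le\sigma(B^r).
\end{equation}
For $r\le\frac\pi2$ this is \cite[Theorem 1]{Be}. For general $r$ it is the theorem of L\'evy and Schmidt that caps have the smallest neighborhoods, since $(-X)^r$ is the complement of the open $(\pi-r)$-neighborhood of $X$. Two-point symmetrization also gives the following averaged form \cite{BT}. If $E^*,F^*$ are concentric caps with the same measures as $E,F\subseteq\Ss^n$, then for every $\kappa$
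\begin{equation}\label{soft}
\int_F\sigma\{\y\in E\ |\ \x\cdot\y\le\kappa\}\,d\sigma(\x)\ge\int_{F^*}\sigma\{\y\in E^*\ |\ \x\cdot\y\le\kappa\}\,d\sigma(\x).
\end{equation}
The inequality of Theorem~\ref{main} holds for $t=2$. Indeed, if $h=0$, then $A\cap(-A)=\emptyset$. If $h>0$, then every compact $X\subseteq A$ satisfies $X\subseteq X^{2\arccos h}$, and (\ref{dual}) applies.

On $\Ss^n$ put $\|f\|_H^2:=\|f\|^2+\frac1n\|\nabla f\|^2$. A spherical harmonic of degree $j$ satisfies $\|f\|_H\le(1+j)\|f\|$. The logarithmic Sobolev inequality \cite{MW} says that $\int f^2\log f^2\,d\sigma\le\frac2n\|\nabla f\|^2$ if $\|f\|=1$. Combining it with $\int f^2g\le\int f^2\log f^2+\log\int e^g$ for $g=\one_E\log\frac1{\sigma(E)}$, we get for every $f$
\begin{equation}\label{small}
\int_Ef^2\,d\sigma\le\frac{2\|f\|_H^2}{\log(1/\sigma(E))}.
\end{equation}

Let $T_\kappa f(\x)$ be the mean of $f$ over $\{\y\in\Ss^n\ |\ \x\cdot\y=\kappa\}$. By Laplace's formula, $T_\kappa$ multiplies the harmonics of degree $j$ by $P_j(\kappa)=\Ex\zeta^j$. Here $\zeta=\kappa+{\rm i}\sqrt{1-\kappa^2}\,Y$, and $Y$ is a coordinate of a uniform point of $\Ss^{n-1}$. Thus $P_1(\kappa)=\kappa$, and for large $n$
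\begin{equation}\label{eig}
|P_j(\kappa)|\le\kappa^2+\tfrac1n\quad(j\ge2),\qquad |P_j^{(i)}(\kappa)|\le\frac{K}{(1+j)^2(1-\kappa^2)^8}\quad(j\ge0,\ 0\le i\le3).
\end{equation}
The first bound follows from $|\zeta|^j\le|\zeta|^2$. For the second, let $j\ge1$. Then $|\partial_\kappa^i\zeta^j|\le Kj^3(1-\kappa^2)^{-3}|\zeta|^{(j-3)_+}$. Since $|\zeta|^2=1-(1-\kappa^2)(1-Y^2)$, the last factor is at most $K\big(j(1-\kappa^2)(1-Y^2)\big)^{-5}$, and $\Ex(1-Y^2)^{-5}\le K$.

From now on $t\ge3$ and $\rho:=\frac1{t-1}\le\frac12$. By (\ref{eig}), for large $n$,
\begin{equation}\label{gap}
\rho+T_{-\rho}\ \text{ vanishes on linear functions, and all its other eigenvalues are at least }\rho/4.
\end{equation}

\subsection{The induction}

Assume that the inequality of Theorem~\ref{main} holds for $t-1$ in all large dimensions, and that the theorem fails for $t$. Then along some sequence $d\to\infty$ there are $h=h(d)$ and $(t,h)$-free Borel sets $A=A(d)\subseteq\Ss^d$ such that
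$$\sigma(A)=\sigma(C(\e,h))\quad\text{and}\quad A\text{ is not a cap up to a null set.}$$
(A set of larger measure has such a subset.) We may assume that $\sqrt d\,h\to s\in[0,\infty]$. All limits are taken along this sequence, and $d$ is always large. Put $c:=c_t(h)=h^2-\rho(1-h^2)$ and $C:=C(\e,h)$. The pole $\e$ will be chosen later.

\begin{lemma}\label{link}
Let $p$ be the value of $T_c\one_C$ on the boundary of $C$. Then $T_c\one_A\le p$ on $A$. Moreover, $p\le\frac12$, and $p\to0$ if $s=\infty$.
\end{lemma}

\begin{proof}
Write the points with $\x\cdot\y=c$ as $\y=c\x+\sqrt{1-c^2}\,\y'$, where $\y'\in\Ss^{d-1}$. Then $\y_1\cdot\y_2\le c$ means $\y_1'\cdot\y_2'\le\frac c{1+c}=c_{t-1}(h')$, where $h':=h\sqrt{\frac{1+\rho}{1+c}}$. So for $\x\in A$ the set $\{\y'\ |\ \y\in A\}$ is $(t-1,h')$-free. For $\x\cdot\e=h$ the set $\{\y'\ |\ \y\in C\}$ is a cap with parameter $\frac{h(1-c)}{\sqrt{(1-c^2)(1-h^2)}}=h'$. The claims follow from the induction hypothesis and $h'\ge h/2$.
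\end{proof}

We use coordinates $(z,\uu)$ in which the boundary layer of $C$ has width of order one:
$$\x=\xi\e+\sqrt{1-\xi^2}\,\uu,\qquad\uu\in\Ss^{d-1},\qquad\xi=\xi(z):=h+\lambda z,\qquad\lambda:=\frac{1-h^2}{\sqrt d+dh}.$$
Thus $C=\{z\ge0\}$. Let $A_z:=\{\uu\ |\ (z,\uu)\in A\}$. Put $a:=\frac{\sqrt d\,h}{1+\sqrt d\,h}$ and $b:=(1-h^2)(1-a)^2$. These have limits $\bar a$ and $\bar b=(1-\bar a)^2$. Hence $a+b\ge\frac12$, and $\bar a=1$ exactly when $s=\infty$. Define
$$R(z)^2:=\frac{1-\xi^2}{1-h^2}=1-\frac{2az+bz^2}d,\qquad w(z):=R(z)^{d-2},\qquad d\nu:=w(z)\,dz\,d\sigma(\uu).$$
The measure $\nu$ is a multiple of $\sigma$, and $\nu(C)\to\int_0^\infty e^{-\bar az-\bar bz^2/2}dz$. Two points $(z,\uu)$ and $(z',\uu')$ have inner product at most $c$ if and only if
\begin{equation}\label{kappa}
\uu\cdot\uu'\le\kappa(z,z'):=\frac{c-\xi\xi'}{\sqrt{(1-\xi^2)(1-\xi'^2)}}=-\frac{\rho+\big(a(z+z')+bzz'\big)/d}{R(z)R(z')}.
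\end{equation}
On the sphere over which $T_c$ averages at $(z,\uu)$, the height $\xi'$ is distributed as $c\xi+\sqrt{(1-c^2)(1-\xi^2)}\,Y$, where $Y$ has density proportional to $(1-Y^2)^{(d-3)/2}$. Given $\xi'$, the direction $\uu'$ is uniform subject to $\uu\cdot\uu'=\kappa$. Hence $T_c$ is a constant multiple of the operator
$$\cS f(z,\cdot):=\int k(z,z')\,T_{\kappa(z,z')}f(z',\cdot)\,w(z')\,dz',\qquad k(z,z'):=\frac1{R(z)R(z')}\left(\frac{1-\kappa(z,z')^2}{1-\rho^2}\right)_+^{\frac{d-3}2}.$$
The function $J:=\cS\one_C$ depends only on $z$, and Lemma~\ref{link} says that
\begin{equation}\label{relax}
\cS\one_A\le J(0)\quad\text{on }A.
\end{equation}

\begin{lemma}\label{kernel}
Fix $M\ge2$. Let $I:=[-M,M]$ and $\chi(y):=\exp\big(-\frac{(1+\rho)\bar ay+\bar by^2/2}{1-\rho^2}\big)$.
\begin{itemize}
\item[(i)] For $z\in I$, $z'\ge-M$ and $0\le i\le2$ we have $|\partial_z^i(kP_j(\kappa))|\le K(1+j)^{-2}e^{-z'/K}$. If also $z'\in I$, the same bound holds for $\partial_{z'}\partial_z^i(kP_j(\kappa))$.
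\item[(ii)] Uniformly on $I\times I$, we have $k(z,z')w(z')\to\chi(\rho z+z')$, and $T_{\kappa(z,z')}-T_{-\rho}\to0$ in operator norm.
\item[(iii)] Uniformly on $I$, we have $J''=O(1)$, $J(z)\to\int_{\rho z}^\infty\chi$ and $J'(z)\to-\rho\chi(\rho z)$. For some fixed $\gamma>0$ we have $k(0,z')\le1+\frac\rho2$ for all $z'\ge-\gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
On $I\times I$ all derivatives of $\kappa$ are $O(\frac1d)$, and
$$-d(\kappa+\rho)\to(1+\rho)\bar a(z+z')+\bar bzz'+\tfrac12\rho\bar b(z^2+z'^2).$$
With (\ref{eig}) this gives (ii), and (i) for $z'\in I$. Now let $z'\ge0$ and $|\kappa|<1$. Since $bz'^2\le d$, the numerator in (\ref{kappa}) is at least $\rho-o(1)$. So $R(z')\ge\frac\rho2$, and $\partial_z\kappa$ and $\partial_z^2\kappa$ are $O(\frac{1+z'}d)$. Also
$$-\kappa\ge\Big(\rho-\frac{K(1+bz')}d\Big)\Big(1+\frac{2az'+bz'^2}{2d}\Big)\ge\rho+\frac{z'/K-K}d.$$
By (\ref{eig}), the derivatives in (i) are at most $K(1+j)^{-2}(1+z')^2\big(\frac{1-\kappa^2}{1-\rho^2}\big)^{(d-23)/2}$, and (i) follows. The statements on $J''$ and $J$ follow from (i) and (ii), and they imply the one on $J'$. Finally, $k(0,\cdot)$ converges uniformly on $[-M,\infty)$ to a continuous function that is at most $1$ on $[0,\infty)$.
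\end{proof}

For a unit vector $\p\perp\e$ let $f_\p(z,\uu):=\sqrt d\,R(z)\,\uu\cdot\p$, which is a multiple of $\x\cdot\p$. The next four subsections prove the following statement.

\begin{proposition}\label{close}
The pole $\e$ can be chosen so that $\nu(A\triangle C)\to0$ and, for all $\p$,
$$\int_Af_\p\,d\nu=0,\qquad\int_Af_\p^4\,d\nu\le K.$$
\end{proposition}

\subsection{Sets containing few regular simplices}

Let $X_1,\dots,X_t\in\Ss^d$ be a uniformly random rotation of $t$ unit vectors with pairwise inner products $-\rho$. Their span $L$ has dimension $t-1$. We call a sequence of $t$-tuples $(E_1,\dots,E_t)$ of subsets of $\Ss^d$ \emph{sparse} if $\Pb(X_i\in E_i\text{ for all }i)\to0$. Let $Q_\tau:=e^{\tau\Delta}$ be the heat semigroup, with $Q_\infty f:=\int f\,d\sigma$.

The Gaussian analogue of Bukh's bound is known to follow from the Ehrhard--Borell inequality (see \cite{GT}). The next lemma is an approximate spherical version of that inequality. Its proof adapts the heat flow arguments of Borell \cite{Bor} and of Neeman and Paouris \cite{NP}.

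\begin{lemma}\label{flow}
Let $(E_1,\dots,E_t)$ be sparse, let $\tau=\tau(d)\in(0,\infty]$, and fix $y_1,\dots,y_t\in\Rr$ with $\sum y_i>0$. Then the sets $\{Q_\tau\one_{E_i}\ge\Phi(y_i)\}$ form a sparse tuple. In particular, for large $d$ there is an $i$ with $\sigma(E_i)<\Phi(y_i)$.
\end{lemma}

\begin{proof}
Fix $M,\eta>0$ with $\sum\Phi^{-1}\big(\Phi(M/t)\Phi(y_i)\big)\ge2\eta$. Let $f_i$ be $\Phi(M/t)$ on $E_i$ and $\Phi(-M)$ elsewhere. Put $u_i:=\Phi^{-1}(Q_\tau f_i)$ and $U:=\sum u_i(X_i)$. Then $|u_i|\le M$ and $\partial_\tau u_i=\Delta u_i-u_i|\nabla u_i|^2$. Let $\Psi(y):=(y-\eta)_+^m$, where $m\ge3$ is fixed and $m-1\ge tM(M+tM^2/\eta)$. The Casimir operator of $SO(d+1)$ acts on a function of $X_i$ as $\Delta$. So integration by parts on the group gives
\begin{equation}\label{deriv}
\frac d{d\tau}\Ex\Psi(U)=-\Ex\Big[\Psi''(U)\Big|\sum X_i\wedge\nabla u_i\Big|^2+\Psi'(U)\sum u_i|\nabla u_i|^2\Big].
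\end{equation}
Write $\nabla u_i(X_i)=\n_i+\p_i$ with $\n_i\perp L$ and $\p_i\in L$. Let $\bar\n$ be the mean of the $\n_i$, and let $D:=\sum|\n_i-\bar\n|^2$. Then
$$\Big|\sum X_i\wedge\nabla u_i\Big|^2\ge\Big|\sum X_i\wedge\n_i\Big|^2=(1+\rho)D.$$
Where $U>\eta$ we have $\Psi''(U)\ge\frac{m-1}{tM}\Psi'(U)$ and
$$\sum u_i|\n_i|^2\ge\eta|\bar\n|^2-2M|\bar\n|\sqrt{tD}-MD\ge-(M+tM^2/\eta)D.$$
Hence (\ref{deriv}) is at most $K\sum\Ex|\p_i|^2$. Given $X_i$, the space $L\cap X_i^\perp$ is a uniform $(t-2)$-dimensional subspace of $X_i^\perp$. So $\Ex|\p_i|^2=\frac{t-2}d\|\nabla u_i\|^2\le\frac Kd\|\nabla Q_\tau f_i\|^2$. Since $\int_0^\infty\|\nabla Q_\tau f_i\|^2d\tau\le1$, the quantity $\Ex\Psi(U)$ never exceeds its initial value by more than $K/d$.

The initial value tends to $0$, because at time $0$ we have $U<0$ unless $X_i\in E_i$ for all $i$. Thus $\Pb(U\ge2\eta)\to0$ uniformly in $\tau$. This proves the first claim, and the second is the case $\tau=\infty$.
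\end{proof}

The next lemma is an equality case of the Ehrhard--Borell inequality. As in the work of Shenfeld and van Handel \cite{SvH}, it comes from the strong maximum principle. We use the convention $\infty-\infty=-\infty$.

\begin{lemma}\label{line}
Let $f:\Rr\to[0,1]$ be nondecreasing, with $\Ex f(Z)=\frac12$ and $0<{\rm Var}f(Z)<\frac14$. Suppose that $\sum_{i=1}^t\Phi^{-1}(f(z_i))\le0$ whenever $\sum z_i=0$. Then $f(z)=\Phi(\beta z)$ for some $0<\beta<\infty$.
\end{lemma}

\begin{proof}
The Ehrhard--Borell inequality (\cite{Bor}, \cite[Theorem 1]{BH}) states the following. If Borel functions $f_i:\Rr\to[0,1]$ satisfy $\Phi^{-1}f_0(z_1+\dots+z_m)\ge\sum_{i=1}^m\Phi^{-1}f_i(z_i)$ everywhere, then so do the functions $z\mapsto\Ex f_i(z+\sqrt\tau Z)$. We apply it with $m=t-1$, $f_0(z)=1-f(-z)$ and $f_i=f$ for $i\geq 1$.

Let $u(\tau,z):=\Phi^{-1}\Ex f(z+\sqrt\tau Z)$. Take unit vectors $\p_1,\dots,\p_t\in\Ee^{t-1}$ with pairwise inner products $-\rho$, and put $u_i:=u(\tau,\y\cdot\p_i)$. Then $W(\tau,\y):=\sum u_i\le0$ and $W(1,\mathbf 0)=0$. Moreover,
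$$2\partial_\tau W=\Delta W-u_1'^2W-\sum u_i(u_i'+u_1')(u_i'-u_1'),\qquad(1+\rho)(u_i'-u_1')=\nabla W\cdot(\p_i-\p_1).$$
This is a linear parabolic equation for $W$ with locally bounded coefficients. By the strong maximum principle, $W=0$ for $0<\tau\le1$. As $t\ge3$, each $u(\tau,\cdot)$ is then additive and hence linear. Let $\tau\to0$. The bounds on the variance exclude the limiting slopes $0$ and $\infty$.
\end{proof}

\begin{lemma}\label{hemi}
If $(E,\dots,E)$ is sparse and $\liminf\sigma(E)\ge\frac12$, then $\min_\e\sigma(E\triangle C(\e,0))\to0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{flow}, $\sigma(E)\to\frac12$. Fix $0<\eta<\frac14$. By continuity there is $\tau=\tau(d)>0$ such that $F:=Q_\tau\one_E$ has variance $\frac14-\eta$. Every subsequence has a further one along which $F$ converges in law to $f(Z)$, with $f$ nondecreasing and left continuous.

We claim that $f$ satisfies the hypothesis of Lemma~\ref{line}. Otherwise there are reals $y_i,z_i$ with $f(z_i)>\Phi(y_i)$, $\sum y_i>0$ and, by left continuity, $\sum z_i<0$. The sets $\{F>\Phi(y_i)\}$ are sparse by Lemma~\ref{flow}. Their measures are at least $\Phi(-z_i)-o(1)$, which contradicts the last sentence of that lemma.

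So $u:=\Phi^{-1}(F)$ converges in law to $\beta Z$. Truncate $u$ at levels tending to $\pm\infty$ so slowly that $u^2$ becomes uniformly integrable. By Lemma~\ref{flow}, every limit law of $(u(X_i))_{i=1}^t$ is supported on $\{\sum y_i\le0\}$. Its marginals have mean zero, so it is supported on $\{\sum y_i=0\}$. Therefore
$$\frac t\rho\langle u,(\rho+T_{-\rho})u\rangle=\Ex\Big(\sum u(X_i)\Big)^2\to0.$$
By (\ref{gap}), $u$ is within $o(1)$ of a linear function in $L^2$. Hence $\|F-\Phi(\beta\sqrt d\,\x\cdot\e)\|\to0$ for suitable $\e$, and
$$\|F-\one_{C(\e,0)}\|^2\le\Ex f(Z)(1-f(Z))+o(1)=\eta+o(1).$$
Since $\langle\one_E,F\rangle\ge\|F\|^2$, also $\|\one_E-F\|^2\le\|\one_E\|^2-\|F\|^2=\eta+o(1)$. Thus $\sigma(E\triangle C(\e,0))\le4\eta+o(1)$. Both $\eta$ and the subsequence were arbitrary.
\end{proof}

\subsection{Proof of Proposition~\ref{close} for $s<\infty$}

Here $\nu$ and $\sigma$ are comparable. Take a compact $A'\subseteq A$ with $\sigma(A\setminus A')\to0$, and let $\varepsilon:=\arcsin h$. For a linear subspace $N\perp\x$, call $(\x,N)$ \emph{good} if $A'\cap N^\perp$ has a point within distance $\varepsilon$ of $\x$.

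The $t$ pairs $(X_i,L\cap X_i^\perp)$ cannot all be good. Otherwise $A$ contains points $\y_i=\cos\varepsilon_i\,X_i+\sin\varepsilon_i\,\n_i$ with $0\le\varepsilon_i\le\varepsilon$ and unit vectors $\n_i\perp L$, and then
$$\y_i\cdot\y_j\le-\rho\cos^2\varepsilon+\sin^2\varepsilon=c\qquad(i\ne j).$$
Let $q(\x)$ be the probability that $(\x,N)$ is good for a uniform $(t-2)$-dimensional $N\perp\x$. Put $m:=\lfloor\sqrt d\rfloor$ and $E:=\{q\ge1-m^{-1/2}\}$. By the union bound, $\Pb(X_i\in E\text{ for all }i)\le tm^{-1/2}$. So $(E,\dots,E)$ is sparse.

Now let $\x$ be uniform, and let $N$ be the sum of $m$ independent uniform $(t-2)$-dimensional subspaces of $\x^\perp$. If $(\x,N)$ is good, then so is the pair formed with each summand. Hence
\begin{equation}\label{good}
\Pb\big((\x,N)\text{ is good and }\x\notin E\big)\le(1-m^{-1/2})^m\to0.
\end{equation}
By invariance, $\Sigma:=\Ss^d\cap N^\perp$ is a uniform great subsphere of codimension $j=m(t-2)$, and $\x$ is uniform in $\Sigma$. By (\ref{eig}) with $\kappa=0$, the measure of a subset of $\Ss^n$ in a random hyperplane section has variance at most $n^{-2}$ (compare \cite{KR}). Iterating, the measure of $A'$ in $\Sigma$ has variance at most $j/(d-j)^2$. So it tends to $\Phi(-s)$ in probability.

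By (\ref{dual}), a subset of $\Sigma$ of measure at least $\Phi(y)-o(1)$ has an $\varepsilon$-neighborhood in $\Sigma$ of measure at least $\Phi(y+s)-o(1)$. So $(\x,N)$ is good with probability at least $\frac12-o(1)$. By (\ref{good}) and Lemma~\ref{hemi}, $\sigma(E\triangle C(\e',0))\to0$ for some $\e'$.

Consider the set of $\x\in\Sigma$ such that $\x\cdot\e'\le0$ and $(\x,N)$ is not good. By (\ref{good}), with probability $1-o(1)$ it has measure $\frac12-o(1)$ in $\Sigma$. Its $\varepsilon$-neighborhood in $\Sigma$ misses $A'$, lies in $\{\x\cdot\e'\le h\}$, and has measure at least $\Phi(s)-o(1)$. Averaging over $\Sigma$ gives $\sigma(A\setminus C(\e',h))\to0$, and so $\sigma(A\triangle C(\e',h))\to0$.

By Bessel's inequality, $\sqrt d\int_A\x\,d\sigma=\sqrt d\int_{C(\e',h)}\x\,d\sigma+o(1)=\Phi'(s)\e'+o(1)$. Let $\e$ be the direction of this vector. Then $\int_Af_\p\,d\nu=0$, and $|\e-\e'|\to0$ gives $\sigma(A\triangle C)\to0$. The fourth moment of $f_\p$ is bounded even over all of $\Ss^d$. \qed

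\subsection{Points far from the cap}

\begin{lemma}\label{tail}
For any choice of the pole the following hold.
\begin{itemize}
\item[(i)] If $s=\infty$ and $\nu(A\cap\{|z|\le M_0\})\ge1/M_0$ for a fixed $M_0$, then $w(z)\sigma(A_z)\le Ke^{-|z|/3}$ for all $z$.
\item[(ii)] If $s\in[0,\infty]$ and $\nu(A\triangle C)\to0$, then there is a fixed $M\ge2$ with
$\nu(A\cap\{z<-M\})\le\frac\rho6\,\nu(\{z\ge1\}\setminus A)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $s=\infty$, and let $E:=A_{z'}$ be a slice with $|z'|\le K$ and $\sigma(E)\ge1/K$. Put $\xi':=\xi(z')=(1+o(1))h$. We first show that for a large fixed $M_1$
\begin{equation}\label{near}
w(z)\sigma(A_z)\le K(1-\sigma(E))\,e^{-|z|/3}\qquad\text{if }z\le-M_1\text{ and }c\xi\le\xi'.
\end{equation}
Put
$$\rho':=-\kappa(z',z')=\rho+O(\tfrac1d),\qquad y:=\frac{\xi'(\xi'-\xi)}{1-\xi'^2}=(1+o(1))\frac{z'-z}d,\qquad R_1:=\frac{R(z)}{R(z')}.$$
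Then $w(z)\le KR_1^{d-2}$, and
\begin{equation}\label{R1}
R_1^2=1+y\Big(1+\frac\xi{\xi'}\Big)\le1+2y,\qquad\kappa:=\kappa(z,z')=\frac{y-\rho'}{R_1}.
\end{equation}
For $\uu\in A_z$, the set $\{\uu'\in E\ |\ \uu\cdot\uu'\le\kappa\}$ has no $t-1$ points with pairwise inner products at most $-\rho'$. Since $c_{t-1}(\rho)=-\rho$, the induction hypothesis bounds its measure by $\Lambda:=Kd^{-1/2}(1-\rho^2)^{d/2}$. In particular, $A_z=\emptyset$ if $\kappa\ge\frac12$. In the other cases we choose $\frac\rho{100}\le r_1<r<\rho$ with $-r_1\le\kappa$ such that, for $r_2^2:=r^2-r_1^2$,
\begin{equation}\label{choice}
\frac{|z|}{Kd}\le r_2^2\le\frac{K|z|}d,\qquad\rho^2-r^2\ge\frac{|z|}{Kd},\qquad\Big(\frac{R_1r_1}r\Big)^{d-2}\le Ke^{-|z|/2}.
\end{equation}

\underline{\it Case 1:} $\kappa\le-\frac\rho{100}$. Then $y<\rho'$, and we claim that $R_1^2\ge1-y/\rho'$. This is clear if $\xi\ge0$. If $\xi<0$, then $c<0$, and $c\xi\le\xi'$ gives $\xi\xi'-c\le-c(1-\xi^2)\le\rho'(1-\xi^2)$, which is the claim. Hence $\rho'^2-Ky\le\kappa^2\le\rho'(\rho'-y)$. Take $r_1:=-\kappa$ and $r^2:=\rho'(\rho'-y/2)$. Then $(R_1r_1/r)^2\le1-y/\rho'$, and (\ref{choice}) follows.

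\underline{\it Case 2:} $-\frac\rho{100}<\kappa<\frac12$. Then (\ref{R1}) gives $\frac\rho2\le y\le3$ and $R_1\le3$. So $r_1:=\frac\rho{100}$ and $r:=\frac\rho2$ satisfy (\ref{choice}).

Assume that $\sigma(A_z)>0$, and apply (\ref{soft}) to $F=A_z$ and $E$. Measure latitude toward the common center of the two caps, and let $\mu(\varphi)$ be the measure of the set of latitudes at least $\varphi$. Then $E^*$ consists of the latitudes at least $-\psi$, where $\mu(\psi)=1-\sigma(E)$ and $\psi\ge-K/\sqrt d$. Averaging over the outer half of $F^*$, we find a point $\uu$ of latitude $\varphi_1$ with
$$\mu(\varphi_1)\ge\tfrac12\sigma(A_z),\qquad\sigma\{\uu'\in E^*\ |\ \uu\cdot\uu'\le-r_1\}\le2\Lambda.$$
Write the center as $\sin\varphi_1\,\uu+\cos\varphi_1\,\n$ with a unit vector $\n\perp\uu$. For uniform $\uu'$, the point $\y:=(-\uu\cdot\uu',\n\cdot\uu')$ has density $\frac{d-2}{2\pi}(1-|\y|^2)^{(d-4)/2}$. By (\ref{choice}), the rectangle $[r_1,r_1+\frac1d]\times[r_2,r_2+\frac1{dr_2}]$ has probability at least
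$$\frac{(1-r^2)^{d/2}}{Kdr_2}\ge\frac{\Lambda e^{|z|/K}}{K\sqrt{|z|}}>2\Lambda$$
when $M_1$ is large. So some $\y$ in the rectangle comes from a point outside $E^*$. Its argument $\varphi$ satisfies
$$|\y|\sin(\varphi_1-\varphi)>\sin\psi,\qquad\cos\varphi=(1+O(\tfrac1d))\frac{r_1}r,\qquad r_2/K\le\tan\varphi\le Kr_2.$$
If $\psi\ge0$, then $\varphi_1\ge\varphi+\psi$. Latitude has density proportional to $\cos^{d-2}$, and $\cos(\varphi+x)\le\cos\varphi\cos x$ for $0\le x\le\frac\pi2$. So $\mu(\varphi_1)\le\mu(\psi)\cos^{d-2}\varphi$. If $\psi<0$, then $\mu(\psi)\ge\frac12$ and $\varphi_1\ge\varphi-K/\sqrt d\ge0$. So $\mu(\varphi_1)\le\cos^{d-2}(\varphi-K/\sqrt d)\le e^{K\sqrt{|z|}}\cos^{d-2}\varphi$. In both cases (\ref{choice}) yields (\ref{near}).

If instead $z\le-M_1$ and $c\xi>\xi'$, then $-\frac12\le c<0$ and $\xi<-2\xi'$. So $R_1^2\le1-y$ and $w(z)\le Ke^{-|z|/3}$. The last bound also holds for $z\ge-M_1$. This proves (i).

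For (ii) let $C_1:=\{z\ge1\}$ and $\Omega_1:=C_1\setminus A$. If $|c|\le\frac12$, then $\|T_cf\|_H\le K\|f\|$ by (\ref{eig}). So (\ref{small}) and duality give $\|T_c\one_{\Omega_1}\|^2\le o(1)\sigma(\Omega_1)$. By Lemma~\ref{link}, $T_c\one_{\Omega_1}\ge T_c\one_{C_1}-p$ on $A$. Hence
\begin{equation}\label{far}
\nu\big(A\cap\{T_c\one_{C_1}\ge p+\tfrac14\}\big)\le o(1)\,\nu(\Omega_1)\qquad\text{if }|c|\le\tfrac12.
\end{equation}
Recall that the heights over which $T_c$ averages are symmetric about $c\xi$, with variance at most $\frac1d$. If $s<\infty$, then Chebyshev's inequality gives $T_c\one_{C_1}\ge\frac34$ on $\{z<-M\}$ for a large fixed $M$, and (\ref{far}) proves (ii). If $s=\infty$, choose $z'\in[1,2]$ with $1-\sigma(A_{z'})\le K\nu(\Omega_1)$. By (\ref{near}), the points with $z<-M$ and $c\xi\le\xi'$ contribute at most $Ke^{-M/3}\nu(\Omega_1)$. At the remaining points $T_c\one_{C_1}\ge\frac12\ge p+\frac14$, and (\ref{far}) applies.
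\end{proof}

\subsection{Proof of Proposition~\ref{close} for $s=\infty$}

We need two lemmas based on the Brenier map; see \cite{Vi} for its properties. The first one locates the cap.

\begin{lemma}\label{locate}
Let $n$ be large, $L\ge1$ and $D:=\sqrt{2+2\rho}$. Suppose that a Borel set $Y\subset\Ee^n$ has no $t$ points at pairwise distances at least $D$, and that $V(Y)\ge e^{-L}\omega_n$. Then some ball of radius $1+KL^3/n$ contains at least $\frac1{2t}$ of the volume of $Y$. Here $K$ depends only on $t$.
\end{lemma}

\begin{proof}
Suppose that $Y'\subseteq Y$ has $V(Y')\ge\frac1{2t}V(Y)$ and lies in a ball of radius $\sqrt{1+M/n}$, where $2\le M\le2n$. We claim that a uniform point $X$ of $Y'$ satisfies
\begin{equation}\label{var}
S:=\Ex|X-\Ex X|^2\le1+K(L+\log M)/n.
\end{equation}
Put $\Lambda:=n^{-1/2}(1-\rho^2)^{n/2}$ and $\Gamma(\x,\y):=n(|\x-\y|^2-D^2)$, and let $\x\in Y'$. A sphere about $\x$ of radius at least $D$ contains no $t-1$ points of $Y'$ at pairwise distances at least $D$. By the induction hypothesis, the area of $Y'$ on it is at most that of the smaller cap with boundary radius $\sqrt{1-\rho^2}$. This area is at most $Kn\Lambda\omega_n$. So
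$$V\{\y\in Y'\ |\ m\le\Gamma(\x,\y)\le m+1\}\le K\Lambda\omega_n\qquad(m\ge0).$$
Now let $m\ge10M$, and take the center of the enclosing ball as the origin. If $\Gamma(\x,\y)\ge m$, then $-\x\cdot\y\ge\rho+(m/2-M)/n$. So $\y$ lies in a segment of the ball cut off at $\rho+\frac m{10n}$ times its radius. This segment has volume at most $K\Lambda\omega_ne^{M/2-\rho m/10}$. The two bounds give
\begin{equation}\label{pairs}
\int_{Y'}\Gamma(\x,\y)_+\,d\y\le KM^2\Lambda\omega_n.
\end{equation}

Let $l:=K_1(L+\log M)$ with $K_1$ large. If $l>\rho n/2$, then (\ref{var}) is trivial. Otherwise take uniform points $U,U'$ of the unit ball, coupled as follows. Their lengths are independent of each other and of their directions. The pair of directions is rotation invariant, with inner product uniform in $[-\rho+\frac ln,-\rho+\frac{l+1}n]$. This coupling has density at most $K\Lambda^{-1}e^{-l/K}$ with respect to the independent one.

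Let $\nabla\phi$ be the Brenier map from the uniform measure on the unit ball to that on $Y'$. Put $X:=\nabla\phi(U)$ and $X':=\nabla\phi(U')$. The density bound passes to $(X,X')$, so (\ref{pairs}) gives $\Ex\Gamma(X,X')\le KM^2e^{L-l/K}\le1$.

For a lower bound, translate so that $\Ex X=\mathbf 0$. Let $F_1$ be the component of degree one of $\uu\mapsto\Ex[X\ |\ U/|U|=\uu]$. By the Monge--Amp\`ere equation and the arithmetic-geometric mean inequality, $\Delta\phi\ge n(V(Y')/\omega_n)^{1/n}$ as a distribution. Testing this against $1-|U|$, whose mean is $\frac1{n+1}$, gives
$$\|F_1\|\ge\Ex X\cdot U/|U|\ge1-KL/n.$$
By (\ref{eig}), $\Ex X\cdot X'\le-(\rho-\frac{l+1}n)\|F_1\|^2+\frac12(S-\|F_1\|^2)$. Therefore
$$1+\rho+\frac1{2n}\ge\frac12\Ex|X-X'|^2\ge\frac S2+\frac12+\rho-\frac{Kl}n,$$
which is (\ref{var}).

The variable $W:=n(|X-\Ex X|^2-1)$ satisfies $\Pb(W\le-m)\le2te^{L-m/2}$ by a comparison of volumes. So (\ref{var}) gives $\Ex W_+\le K(L+\log M)$. Put $N:=K_2L+\log M$ with $K_2$ large. By Markov's inequality, we can replace $M$ by $N^3$ at the cost of discarding a proportion at most $K/N^2$ of $Y'$.

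The set $Y$ is covered by $t-1$ balls of radius $D\le\sqrt3$. So we can start with $M=2n$ and $V(Y')\ge V(Y)/t$. We repeat the step as long as $N^3\le M/2$. The values of $N$ decrease geometrically and are at least $K_2$, so at most half of the volume is lost in total. At the end $M<2(K_2L+\log M)^3$, and hence $M\le KL^3$.
\end{proof}

The second lemma improves Borell's reverse hypercontractive inequality for centered densities. Improvements of this kind are due to Nakamura and Tsuji \cite{NT}; we only need the following simple one. Put $\theta:=\frac\rho{1-\rho}$.

\begin{lemma}\label{entropy}
Let $G,G'$ be jointly Gaussian standard vectors with cross-covariance $-\rho\,{\rm Id}$. Let $F\ge0$ be bounded, with $\Ex F(G)=1$. Then
$$\log\Ex F(G)^{1+\theta}F(G')^{1+\theta}\ge2\rho\,\Ex F(G)\log F(G)-|\Ex F(G)G|^2.$$
\end{lemma}

\begin{proof}
Let $\mathcal H:=\Ex F(G)\log F(G)$. Let $X=G+W$ and $X'=G'+W'$ be the images of $G$ and $G'$ under the Brenier map onto the measure with density $F$ with respect to the Gaussian. Talagrand's inequality \cite{Ta} states that $\Ex|W|^2\le2\mathcal H$. The density $\mathcal M$ of $(G,G')$ with respect to an independent pair is proportional to $\exp\big(-\frac{\rho^2|\x|^2+\rho^2|\y|^2+2\rho\,\x\cdot\y}{2(1-\rho^2)}\big)$. The left side of the lemma equals
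$$\log\Ex\Big[F(X)^\theta F(X')^\theta\frac{\mathcal M(X,X')}{\mathcal M(G,G')}\Big]\ge2\theta\mathcal H-\frac{\rho^2\Ex|W|^2+\rho\,\Ex W\cdot W'}{1-\rho^2},$$
where we used Jensen's inequality and $\Ex[G'|G]=-\rho G$. The Hermite expansion gives $\Ex W\cdot W'\le|\Ex W|^2+\rho^2\Ex|W|^2$. Since $\Ex W=\Ex F(G)G$, the claim follows.
\end{proof}

Now let $s=\infty$. Then $\nu(A)\to1$, and $w(z)\to e^{-z}$ locally uniformly.

\smallskip
{\it Step 1: choice of the pole.} Let $\varrho:=\sqrt{1-h^2}$. The set $A/\varrho\subset\Ee^{d+1}$ has no $t$ points at pairwise distances at least $D$, and its area is $(1+o(1))\omega_d/h$. Let $r_0:=(1-\frac1d)/\varrho$ and $Y:=\{r\x\ |\ \x\in A,\ r_0-\frac1d\le r\le r_0\}$. Since $|r\x-r'\x'|^2=rr'|\x-\x'|^2+(r-r')^2$, the set $Y$ has no such $t$ points either. Its volume is at least $\omega_{d+1}/(K\sqrt d\,h)$.

Apply Lemma~\ref{locate} with $L=\log(K\sqrt d\,h)$, and pick a suitable $r$. We get $A_1\subseteq A$ with $\nu(A_1)\ge1/K$ in a Euclidean ball of radius $\varrho(1+KL^3/d)$. Since $L^6=o(dh^2)$, this radius is less than $1$. So the ball meets $\Ss^d$ in a cap that is smaller than a hemisphere and has at most this boundary radius. With the center of this cap as the pole, $z\ge-KL^3$ on $A_1$. After discarding at most half of $A_1$, also $z\le K$ on $A_1$.

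Now $\xi=(1+o(1))h$ on $A_1$. So the orthogonal projection of $A_1/\varrho$ to $\e^\perp$ has volume at least $\omega_d/K$. By Lemma~\ref{locate} again, some $A_2\subseteq A_1$ with $\nu(A_2)\ge1/K$ is such that $A_2/\varrho$ projects into a ball of radius $1+K/d$. The heights in $A_2/\varrho$ differ by at most $KL^3/(dh)=o(d^{-1/2})$. Hence $A_2$ lies in a Euclidean ball of radius $\varrho(1+K/d)$, and $z\ge-K$ on $A_2$ for a new pole. For this pole Lemma~\ref{tail}(i) gives $\int_Az\,d\nu\ge-K$.

Finally, let $\e$ be a pole that maximizes $\int_Az\,d\nu$. Then $\int_Af_\p\,d\nu=0$ for all $\p$. As $\int_Az\,d\nu\ge-K$ and $\int_Cz\,d\nu\le K$, we have $\int_A|z|\,d\nu\le K$. So Lemma~\ref{tail}(i) applies to this pole too. By H\"older's inequality and $R(z)\le e^{|z|/d}$,
$$\int_Af_\p^4\,d\nu\le K\int R^4w\,\sigma(A_z)^{9/10}dz\le K\int e^{(4/d+1/10-3/10)|z|}dz\le K.$$

{\it Step 2: closeness.} For fixed $M$ let $F_0(\uu):=(1+\theta)\int_{-M}^M\one_A(z,\uu)e^{-(1+\theta)z}dz$. In Lemma~\ref{kernel} we now have $\chi(\rho z+z')=e^{-\theta z-(1+\theta)z'}$ and $J(0)\to\frac1{1+\theta}$. So
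$$J(0)^{-1}\cS\one_{A\cap\{|z|\le M\}}-e^{-\theta z}T_{-\rho}F_0\to0\quad\text{in }L^2(\{|z|\le M\},\nu).$$
Let $M\to\infty$ so slowly that this, and the other errors that vanish for fixed $M$, still tend to $0$. By (\ref{relax}) and Lemma~\ref{tail}(i), there is $A'\subseteq A\cap\{|z|\le M\}$ with $\nu(A\setminus A')\to0$ and
\begin{equation}\label{limit}
e^{-\theta z}T_{-\rho}F_0(\uu)\le1+o(1)\quad\text{uniformly on }A'.
\end{equation}
Put $F(\uu):=\int\one_{A'}(z,\uu)e^{-z}dz$. Then $\int F\,d\sigma\to1$, and Step 1 gives $\sqrt d\int F\uu\,d\sigma\to\mathbf 0$. In the variable $e^{-z}$ one sees that $F^{1+\theta}\le F_0$, and that $F(\uu)$ is at most the supremum of $e^{-z}$ over $(z,\uu)\in A'$. So (\ref{limit}) gives $F^\theta T_{-\rho}F^{1+\theta}\le1+o(1)$, and hence
$$\langle F^{1+\theta},T_{-\rho}F^{1+\theta}\rangle\le1+o(1).$$

Extend $F/\int F\,d\sigma$ to $\Ee^d$ as a $0$-homogeneous function, and apply Lemma~\ref{entropy}. The cosine of the angle between $G$ and $G'$ tends to $-\rho$ in probability. So by (\ref{eig}) the left side of that lemma is at most $o(1)$. Thus $\int F\log F\,d\sigma\to0$, and $F\to1$ in $L^1$ by Pinsker's inequality.

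Since $F_0\ge1+(1+\theta)(F-1)$, we get $T_{-\rho}F_0\ge1-o(1)$ outside a set of directions of measure $o(1)$. The integral of $F$ over that set is $o(1)$. Now (\ref{limit}) shows that $\nu(A\cap\{z<-\eta\})\to0$ for every fixed $\eta>0$. As $\nu(A)=\nu(C)$, we conclude that $\nu(A\triangle C)\to0$. \qed

\subsection{From closeness to equality}

Let $s\in[0,\infty]$. Take the pole from Proposition~\ref{close} and $M$ from Lemma~\ref{tail}(ii). Put $I:=[-M,M]$, $A^\circ:=A\cap\{z\ge-M\}$ and $g:=\one_{A^\circ}-\one_C$. We measure $g$ in a weak norm:
$$\|f\|_*:=\sup_{z\ge-M}\|f(z,\cdot)\|_H+\sup_{z\in I}\|\partial_zf(z,\cdot)\|,\qquad\delta:=\sup_{\|f\|_*\le1}\int gf\,d\nu.$$
Then $\delta\le K\nu(A\triangle C)^{1/2}\to0$. Also $\delta>0$, since otherwise $A=C$ up to a null set. We shall show that $\delta=o(\delta)$.

\smallskip
{\it Step 1: $A^\circ$ lies almost entirely on one side of a graph.} Let $v:=\cS g$. For $\phi\in L^2(\Ss^{d-1})$, $z\in I$ and $i\le2$ we have
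\begin{equation}\label{test}
\langle\partial_z^iv(z,\cdot),\phi\rangle=\int gf\,d\nu,\qquad\text{where }f(z',\cdot)=\partial_z^i\big(k(z,z')T_{\kappa(z,z')}\big)\phi.
\end{equation}
By Lemma~\ref{kernel}(i), $\|f\|_*$ is at most $K$ times the norm of $\phi$ dual to $\|\cdot\|_H$. So $\|\partial_z^iv(z,\cdot)\|_H=O(\delta)$ on $I$. By the Sobolev inequality on $I$, after a change on a null set $v$ is $C^1$ in $z$, and
$$N(\uu):=\sup_{z\in I}(|v|+|\partial_zv|)\quad\text{satisfies}\quad\|N\|=O(\delta).$$

Put $\alpha:=-J'(0)\to\rho$ and $\ell:=-v(0,\cdot)/\alpha$. Let $\tilde\ell$ be $\ell$ truncated at $\pm1$, and define
$$W:=\{z\ge-\tilde\ell(\uu)\},\qquad\Omega:=W\setminus A.$$
By (\ref{relax}), the function $J(z)-J(0)+v(z,\uu)$ is nonpositive almost everywhere on $A\cap\{z\in I\}$. Suppose that $N(\uu)$ is below a small fixed constant. Then by Lemma~\ref{kernel}(iii) this function has $z$-derivative at most $-1/K$ on $I$, and its value at $z=-\ell(\uu)$ is $O(N(\uu)^2)$. So almost all points of $A^\circ$ with such $\uu$ satisfy $z\ge-\ell(\uu)-KN(\uu)^2$. The other directions have measure $O(\delta^2)$. Therefore
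\begin{equation}\label{dec}
g=(\one_W-\one_C)-\one_\Omega+\one_{A^\circ\setminus W},\qquad\nu(A^\circ\setminus W)=O(\delta^2).
\end{equation}

{\it Step 2: the holes are small.} If $f=f(z)$ is bounded and Lipschitz on $I$, uniformly in $d$, then $\int(\one_W-\one_C)f\,d\nu=f(0)\int\ell\,d\sigma+O(\delta^2)$. We use this twice.

First, $\int g\,d\nu=-\nu(A\setminus A^\circ)\ge-\frac\rho6\nu(\Omega)$ by Lemma~\ref{tail}(ii). So (\ref{dec}) gives
$$\int\ell\,d\sigma\ge\Big(1-\frac\rho6\Big)\nu(\Omega)-O(\delta^2).$$
Second, (\ref{test}) with $\phi=1$ gives $-\alpha\int\ell\,d\sigma=\int g\,k(0,z)\,d\nu$. We have $k(0,0)=1$ and $k(0,z)\le1+\frac\rho2$ for $z\ge-\gamma$. The part of $\Omega$ with $z<-\gamma$ lies over $\{\ell>\gamma\}$, so it has measure $O(\delta^2)$. Hence
$$(1+\alpha)\int\ell\,d\sigma\le\Big(1+\frac\rho2\Big)\nu(\Omega)+O(\delta^2).$$
Since $\frac{1+\rho/2}{1+\rho}\le1-\frac\rho3$, the two estimates imply
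\begin{equation}\label{holes}
\nu(\Omega)=O(\delta^2),\qquad\nu(A\setminus A^\circ)=O(\delta^2).
\end{equation}

{\it Step 3: linearization.} We claim that, uniformly for $\|f\|_*\le1$,
\begin{equation}\label{lin}
\int gf\,d\nu=\langle\ell,f(0,\cdot)\rangle+o(\delta).
\end{equation}
Let $E\subseteq\{z\ge-M\}$ have $\nu(E)=O(\delta^2)$. By the Cauchy--Schwarz inequality and (\ref{small}),
$$\Big(\int_Ef\,d\nu\Big)^2\le\nu(E)\int_{z\ge-M}\min\Big\{1,\frac2{\log(1/\sigma(E_z))}\Big\}w(z)\,dz=o(\delta^2).$$
This disposes of the last two terms in (\ref{dec}). Next, $\|\ell\|_H=O(\delta)$ and $\sigma\{|\ell|>\sqrt\delta\}\to0$. So (\ref{small}) gives $\|\ell\,\one_{\{|\ell|>\sqrt\delta\}}\|=o(\delta)$. Hence $\|\ell-\tilde\ell\|=o(\delta)$ and $\int|\tilde\ell|^3d\sigma=o(\delta^2)$. For each $\uu$,
$$\Big|\int_{-\tilde\ell}^0fw\,dz-\tilde\ell f(0,\uu)\Big|\le|\tilde\ell|^{3/2}\Big(\int_I|\partial_z(fw)|^2dz\Big)^{1/2}.$$
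Integrating over $\uu$ proves (\ref{lin}).

\smallskip
{\it Step 4: conclusion.} Apply (\ref{lin}) to the function $f$ in (\ref{test}) with $z=0$ and $i=0$. For it $f(0,\cdot)=T_{-\rho}\phi$. We get $-\alpha\langle\ell,\phi\rangle=\langle T_{-\rho}\ell,\phi\rangle+o(\delta)\|\phi\|$, and so $\|(\rho+T_{-\rho})\ell\|=o(\delta)$. By (\ref{gap}), $\ell$ is within $o(\delta)$ of its linear part. On the other hand, Proposition~\ref{close}, (\ref{holes}) and H\"older's inequality give
$$\Big|\int gf_\p\,d\nu\Big|=\Big|\int_{A\setminus A^\circ}f_\p\,d\nu\Big|=O(\delta^{3/2}).$$
Since $\|f_\p\|_*\le K$, (\ref{lin}) shows that the linear part of $\ell$ has norm $o(\delta)$. Thus $\|\ell\|=o(\delta)$. Taking the supremum over $f$ in (\ref{lin}), we obtain $\delta=o(\delta)$. This contradiction proves Theorem~\ref{main}. \qed

\section{Proof of Theorem~\ref{appl}}

\subsection{Proof of (i) and (ii) in Theorem~\ref{appl}}

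Let $\Mm^d=\Ss^d$, write $B=C(\e,h_0)$, and put $h:=\max\{h_0,0\}$. Then $\diam_tB=\arccos c_t(h)$. If $\diam_tA$ were smaller, then $A$ would be $(t,h')$-free for some $h'>h$. Theorem~\ref{main} would give $\sigma(A)\le\sigma(C(\e,h'))<\sigma(B)$, a contradiction.

Let $\Mm^d=\Ee^d$. We may assume that $A$ is bounded, since otherwise $\diam_tA=\infty$. Map $\varepsilon A$ into $\Ss^d$ by the exponential map, and let $\varepsilon\to0$. The image has $t$-diameter at most $\varepsilon\,\diam_tA$ and volume $(1+o(1))\varepsilon^dV(A)$. A cap of this volume has $t$-diameter $(1+o(1))\varepsilon\,\diam_tB$. So the spherical case gives $\diam_tA\ge\diam_tB$, which proves (i). A Euclidean ball of radius $r$ has $t$-diameter $r\sqrt{2t/(t-1)}$, and (ii) follows.

\subsection{Proof of (iii) in Theorem~\ref{appl}}

If unit vectors $\x_1,\dots,\x_t$ have pairwise inner products at most $c_t(0)=-\frac1{t-1}$, then $|\sum\x_i|^2\ge0$ forces equality throughout. So they form a regular simplex centered at the origin, and (iii) is the case $h=0$ of Theorem~\ref{main}. For $t=3$ these simplices are exactly the triples of unit vectors with sum zero.

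\end{document}
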